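\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\PP{\mathbf P}\def\EE{\mathbf E}\def\eps{\varepsilon}
\def\Per{\operatorname{Per}}\def\ord{\operatorname{ord}}
\def\mult{\operatorname{mult}}\def\lcm{\operatorname{lcm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title[Randomly rounded expansions in Salem bases]
{Schmidt's conjecture for randomly rounded expansions in Salem bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt conjectured that in a Salem base $\beta$ every element of
$\Q(\beta)\cap[0,1)$ has an eventually periodic greedy expansion. A heuristic
of Boyd points to failure from degree $8$ on. We establish this threshold for a
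class of random digit maps, which includes maps that choose the greedy digit
with probability arbitrarily close to one. In degrees $4$ and $6$, almost surely
all expansions of elements of $\Q(\beta)$ are eventually periodic. For every Salem
number of degree at least $12$, and for infinitely many of degrees $8$ and $10$,
almost surely infinitely many rationals have aperiodic expansions. The outcome
is governed by a Diophantine exponent of the conjugates of $\beta$, for which we
prove the necessary bounds. The conjecture for the greedy map itself remains open.
\end{abstract}
\maketitle

\section{Introduction}
Schmidt \cite{Sch} conjectured that if $\beta$ is a Salem number, then for every
$x\in\Q(\beta)\cap[0,1)$ the greedy expansion
\[x=\sum_{i=1}^{+\infty}a_i\beta^{-i},\qquad
a_i=\lfloor\beta T_\beta^{i-1}(x)\rfloor,\qquad
T_\beta(x)=\beta x-\lfloor\beta x\rfloor,\]
is eventually periodic. For Pisot numbers this is a theorem \cite{Ber,Sch}. There
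is no Salem number for which it has been proved or disproved.

Positive results are of two kinds. If the digits may be chosen freely from a
suitable finite alphabet, then eventually periodic representations of all of
$\Q(\beta)$ exist. V\'avra \cite{Vav} proved this for every algebraic base,
completing \cite{BMPV,KV}. For the greedy map, Boyd \cite{Boyd4} showed that the
orbit of $1$ is finite in degree $4$, and Akiyama and Hichri \cite{AH} showed the
same for a positive proportion of the powers of any Salem number. In the other
direction, Boyd \cite{Boyd6} compared the orbit of $1$ with a random walk in
dimension $\deg\beta-2$. He predicted that it is typically finite in degree $6$
and often infinite in degrees $8$ and higher. Experiments support this
\cite{Hic,Thu2}.

In this paper the rounding is made random. A digit is drawn once and for all at
each point of $\Q(\beta)$, and the resulting map is iterated. The only assumption
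on the rounding errors, besides independence and boundedness, is that their mean
and variance are constant. We prove that the statement of Schmidt's conjecture
holds almost surely for all Salem numbers of a given degree if and only if that
degree is $4$ or $6$. From degree $12$ on, it fails for every Salem number.

The proof exposes a mechanism that an ordinary random walk does not have. If all
the non-real conjugates of $\beta^k$ are close to $1$, then cycles of length
comparable to $k$ trap the orbits. In degrees $4$ and $6$ Dirichlet's theorem
supplies enough such $k$. In higher degrees one must show that they are absent,
and this is a problem of transcendence theory. We treat it with two
approximation theorems, both proved in full below.

\section{Definitions and main results}
Throughout, $\beta$ is a Salem number of degree $d=2r+2\geq4$. Thus $\beta>1$ is
an algebraic integer with conjugates
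\[\beta^{\pm1},\ \beta_1^{\pm1},\dots,\beta_r^{\pm1},\qquad
\beta_j=e^{2\pi\mathrm i\theta_j},\quad 0<\theta_j<\tfrac12 .\]
It is classical that $1,\theta_1,\dots,\theta_r$ are linearly independent over
$\Q$, see \cite[Section~1]{AH}.

We use Thurston's construction \cite{Thu1}, as in \cite{Vav}. Let $V\subset\R$ be
a bounded interval of positive length and $\Omega=V\cap\Q(\beta)$. Suppose that
$D:\Omega\to\Z$ is such that
\[T(x)=\beta x-D(x)\]
maps $\Omega$ into itself. Then $D$ takes finitely many values, and
$x=\sum_{i\geq1}D(T^{i-1}(x))\beta^{-i}$. This representation is eventually
periodic if and only if the $T$-orbit of $x$ is finite. We write $\Per(T)$ for
the set of such $x$.

\begin{defn}
We call $T$ a dithered map if the digits $D(x)$, $x\in\Omega$, are independent
random variables, and the mean $\mu$ and the variance $\sigma^2>0$ of $T(x)$ do
not depend on $x$.
\end{defn}

The name comes from signal processing \cite{LWV}. The standard example is
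$D(x)=\lfloor\beta x+U_x+U_x'\rfloor$ with independent $U_x,U'_x$ uniform on
$[-\frac12,\frac12]$. It is the case $M=1$ of the following family. For an integer
$M\geq1$ put $V=[-M,M+1)$, $\sigma^2=\frac M2-\frac14$ and
$g=\beta x-\lfloor\beta x\rfloor-\frac12$. Let
\[D(x)=\lfloor\beta x\rfloor\pm M\quad\text{with probability }
\frac{\sigma^2+g^2\pm Mg}{2M^2},\]
and let $D(x)=\lfloor\beta x\rfloor$ otherwise. Then $T(x)$ has mean $\frac12$ and
variance $\sigma^2$. The greedy digit is chosen with probability at least
$1-\frac1{2M}$, so the greedy map is a pointwise limit in probability of dithered
maps.

\begin{theorem}\label{thm:main}
Let $\beta$ be a Salem number of degree $d$, and let $T$ be any dithered map in
base $\beta$.
\begin{enumerate}
\item If $d\leq6$, then $\Per(T)=\Omega$ almost surely.
\item If $d\geq12$, then for each $\eps>0$ only finitely many $x\in\Omega$ satisfy
$\PP(x\in\Per(T))>\eps$. In particular, almost surely infinitely many rationals
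in $V$ lie outside $\Per(T)$.
\item The conclusion of {\rm(2)} also holds for infinitely many $\beta$ of degree
$8$ and for infinitely many of degree $10$.
\end{enumerate}
\end{theorem}

The degree enters through a Diophantine condition. Let $\|\cdot\|$ denote the
distance to $\Z$, and put $\|k\theta\|=\max_j\|k\theta_j\|$ and
\[\omega(\beta)=\sup\{w:\ \|k\theta\|\leq k^{-w}
\text{ for infinitely many }k\geq1\}.\]

\begin{theorem}\label{thm:crit}
Let $T$ be a dithered map in base $\beta$, and let $s=\max(1,r-1)$.
\begin{enumerate}
\item If $\liminf_{k\to\infty}k^{s}\|k\theta\|^2<\infty$, then $\Per(T)=\Omega$
almost surely.
\item If $r\geq3$ and $\omega(\beta)<(r-1)/2$, then the conclusion of
Theorem~\ref{thm:main}{\rm(2)} holds.
\end{enumerate}
\end{theorem}

For $r\geq3$ the two parts meet at the exponent $(r-1)/2$. Hence aperiodicity
cannot be proved without a good bound on $\omega(\beta)$. The classical estimates
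for linear forms in logarithms give only large bounds depending on $\beta$. We
prove the following.

\begin{theorem}\label{thm:roth}
Every Salem number of degree $2r+2$ satisfies $\omega(\beta)\leq1+2/r$.
\end{theorem}

\begin{theorem}\label{thm:family}
Let $r\geq2$ and $\eps>0$. For every sufficiently large integer $t$, the largest
root of $y^{r+1}-\prod_{j=1}^r(ty-j)$ equals $\beta+\beta^{-1}$ for a Salem number
$\beta$ of degree $2r+2$ with $\omega(\beta)\leq\frac1{r-1}+\eps$.
\end{theorem}

These two theorems adapt existing methods. The proof of Theorem~\ref{thm:roth}
uses many approximations with widely separated weights, truncated logarithms and
an inequality for curves. This scheme comes from the work \cite{OAI} on $\pi$,
which we cite from memory; see also \cite{Chu2} on logarithms and their
quotients. The additive variables go back to \cite{HK}, and the zero estimate is
in the tradition of \cite{Fal,Nak}. Our addition is a Galois-stable set of
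interpolation points, which avoids losing a factor $\deg\beta$.
Theorem~\ref{thm:family} uses Chudnovsky's graded Pad\'e approximants
\cite{Chu1,FR}. No statement from these works is assumed.

\section{Proofs of the main results}
We begin with the probabilistic part. The letters $c,C$ denote positive
constants, which may change from line to line.

Let $(X_n)$ be the Markov chain on $\Omega$ with transition probabilities
$\PP(T(x)=y)$. Write $p_n(x,y)$ for its $n$-step probabilities and $\PP_x$ for its
law started at $x$. By independence, the chain and the $T$-orbit have the same
law up to and including the first repetition of a point. Therefore
\begin{equation}\label{eq:rep}
\PP(x\in\Per(T))=\PP_x(X_m=X_n\text{ for some }m<n).
\end{equation}
Let $x^{(j)}$ be the image of $x$ under $\beta\mapsto\beta_j$, and define
$z:\Omega\to\C^r$ by
\[z_j(x)=\frac{\beta_jx^{(j)}-\beta x}{\beta_j-\beta}-\frac{\mu}{1-\beta_j}.\]
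If $y\in\beta x+\Z$, then $z_j(y)=\beta_jz_j(x)+y-\mu$. With
$U=\operatorname{diag}(\beta_j)$ and $v_i=(\beta_j^{-i})_j$ this gives
\begin{equation}\label{eq:mart}
z(X_n)=U^n\bigl(z(X_0)+S_n\bigr),\qquad S_n=\sum_{i=1}^n(X_i-\mu)v_i .
\end{equation}
Here $S_n$ is a martingale in $\C^r=\R^{2r}$ with bounded increments. The $i$th
increment has conditional covariance $\sigma^2v_iv_i^{\mathsf T}$. The numbers
$\beta_j^{\pm1}$ are distinct, so summing geometric series gives
\begin{equation}\label{eq:cov}
\sum_{m<i\leq n}v_iv_i^{\mathsf T}=\tfrac12(n-m)I+O(1).
\end{equation}

\begin{lemma}\label{lem:walk}
The following hold uniformly in $x\in\Omega$ and $n\geq1$.
\begin{enumerate}
\item If $S_n'$ consists of $e\geq1$ of the complex coordinates of $S_n$, then
$\PP_x(|S'_n-y|\leq1)\leq Cn^{-e}$ for all $y\in\C^e$. In particular
$p_n\leq Cn^{-r}$.
\item $\PP_x(|S_n|\geq u)\leq C\exp(-cu^2/n)$ for all $u\geq0$.
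\item $\PP_x(|S_n-y|\leq\sqrt n)\geq c$ if $n\geq C$ and $|y|\leq2\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (2) is Azuma's inequality. By \eqref{eq:cov} and the martingale central
limit theorem \cite[Corollary~3.1]{HH}, $S_n/\sqrt n$ tends in law to the centred
Gaussian with covariance $\frac12\sigma^2I$ along any sequence of starting
points. Part (3) follows by compactness.

For (1) we use Lindeberg's method with an induction, in the spirit of \cite{Bol}.
Project all vectors to $\R^{2e}$. Let $g_t$ be the centred Gaussian density with
covariance $tI$. For $L\geq1$ put $h(n)=\sup_{x,y}\EE_xg_L(S'_n-y)$. For $t\geq L$
the function $g_t$ is an average of translates of $g_L$, so
\[\EE_xg_t(S_n'-y)\leq\min\bigl(h(n),Ct^{-e}\bigr).\]
Fix $n$. Let $\phi_i$ be the centred Gaussian density with covariance
$LI+\sigma^2\sum_{i<l\leq n}v_lv_l^{\mathsf T}$. By \eqref{eq:cov}, the eigenvalues
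of this matrix are comparable to $t_i=L+n-i$, with constants independent of $L$.
For a suitable $C_1\geq1$, each of the two quantities
\[\EE\bigl[\phi_i(y+(X_i-\mu)v_i)\mid X_0,\dots,X_{i-1}\bigr]
\quad\text{and}\quad\phi_{i-1}(y)\]
equals $\phi_i(y)+\frac12\sigma^2\partial^2_{v_i}\phi_i(y)
+O\bigl(t_i^{-3/2}g_{C_1t_i}(y)\bigr)$. For the first, use Taylor's formula in
space. For the second, use Taylor's formula in the covariance and the heat
equation. Since $\phi_n=g_L$, telescoping gives
\[h(n)\leq Cn^{-e}+C\sum_{i=1}^nt_i^{-3/2}\min\bigl(h(i-1),t_i^{-e}\bigr)
\leq C_2n^{-e}+C_2L^{-1/2}\max_{n/2<i<n}h(i),\]
with $C_2$ independent of $L$. Fix $L$ with $C_2L^{-1/2}\leq2^{-e-1}$. Induction
gives $h(n)\leq2C_2n^{-e}$, which implies (1).
\end{proof}

The next lemma produces exact returns without any irreducibility assumption.

\begin{lemma}\label{lem:cycle}
For every $A\geq1$ there are $K\in\N$ and $c>0$ with the following property. Let
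$(Y_i)$ be a Markov chain with kernel $Q$, and let $B$ be a set of $M$ states with
$Q(x,y)\leq A/M$ and $Q(x,B)\geq1/A$ for all $x,y\in B$. Then for every $x\in B$,
\[\sum_{1\leq i<j\leq K}\PP_x(Y_i=Y_j)\geq c/M.\]
\end{lemma}
\begin{proof}
Choose $K\geq3$ with $K(1-A^{-2})^{K-2}\leq\frac12$. Put $y_0=x$, and take
$y_1,\dots,y_{K-1}$ independent and uniform on $B$. Given these, draw each edge
$l\to l'$ with $l'\notin\{0,l\}$ independently with probability
$MQ(y_l,y_{l'})/A$. Given $y_l$ alone, the edges leaving $l$ are independent, and
each has probability at least $A^{-2}$.

So with probability at least $\frac12$ every vertex has an outgoing edge. In that
case there is a path $0,l_1,\dots,l_j$ with $l_1,\dots,l_{j-1}$ distinct and
$l_j=l_i$, for some $1\leq i<j\leq K$. A given path of this shape is present with
probability
\[M^{1-j}\Bigl(\frac MA\Bigr)^{j}\sum_{b_1,\dots,b_{j-1}\in B}
Q(x,b_1)Q(b_1,b_2)\cdots Q(b_{j-1},b_i)\leq M\,\PP_x(Y_i=Y_j).\]
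There are at most $K^K$ such paths for each pair $i,j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
(1) As $\Omega$ is countable, it suffices to treat one starting point $x_0$. Let
$x'$ be the image of $x$ under $\beta\mapsto\beta^{-1}$. For suitable $q\in\N$ and
$C_0$, the set
\[\Omega_0=\{x\in\Omega\cap q^{-1}\Z[\beta]:\ |x'|\leq C_0\}\]
contains $x_0$, and the chain never leaves it. The points $(x,x',z(x))$,
$x\in\Omega_0$, lie in a translate of a lattice. Hence a ball of radius $u\geq1$
contains $z(x)$ for at most $Cu^{2r}$ points $x\in\Omega_0$. In this part the
constants may depend on $\Omega_0$.

Take a large $k$ with $\|k\theta\|^2\leq Ck^{-s}$, and put
$R=\sqrt k/(4\pi\|k\theta\|)$. Then $R^2\geq ck^{s+1}$, and
$|U^{-k}w-w|\leq\sqrt k$ whenever $|w|\leq2R$. Let $x\in\Omega_0$ satisfy
$|z(x)|\leq2R$, and put
\[B=\{y\in\Omega_0:\ |z(y)-z(x)|\leq\sqrt k\}.\]
Then $|B|\leq Ck^r$. For $y\in B$ we have $|z(y)-U^{-k}z(x)|\leq2\sqrt k$, so
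$p_k(y,B)\geq c$ by \eqref{eq:mart} and Lemma~\ref{lem:walk}(3). Also
$p_k\leq Ck^{-r}\leq C/|B|$. Lemma~\ref{lem:cycle} now gives $K$, independent of
$k$ and $x$, with
\begin{equation}\label{eq:return}
\sum_{1\leq i<j\leq K}\PP_x(X_{ik}=X_{jk})\geq ck^{-r}.
\end{equation}

We claim that for $x\in\Omega_0$ with $|z(x)|\leq R$,
\begin{equation}\label{eq:block}
\PP_x\bigl(\text{a repetition occurs by time }(K+1)k\bigr)\geq ck^{-s}.
\end{equation}
For $r=1$ this follows from \eqref{eq:return}. Let $r\geq2$. For $0\leq t<k$,
Chebyshev's inequality gives $\PP_x(|z(X_t)|\leq2R)\geq\frac12$. Apply
\eqref{eq:return} at each such time $t$. We find $i<j\leq K$ for which
\[Z=\#\{0\leq t<k:\ X_{t+ik}=X_{t+jk}\}\]
has $\EE_xZ\geq ck^{1-r}$. If $t^*$ is the first $t$ counted by $Z$, then $t^*+jk$
is a stopping time. At that time all the points $X_{t+ik}$ with $t<k$ are known.
By the Markov property and Lemma~\ref{lem:walk}(1),
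\[\EE_xZ\leq\PP_x(Z>0)\Bigl(1+C\sum_{a\geq1}a^{-r}\Bigr).\]
This proves \eqref{eq:block}.

Now let $x\in\Omega_0$ be arbitrary, and let $f$ be the probability in
\eqref{eq:rep}. Take $k$ as above and so large that $|z(x)|\leq R/2$. Consider
$\lfloor\delta k^s\rfloor$ consecutive blocks of time, each of length $(K+1)k$.
If $\delta$ is a small constant, Chebyshev's inequality shows that $|z|\leq R$ at
the start of any given block with probability at least $\frac12$. By
\eqref{eq:block}, the first repetition falls in that block with probability at
least $ck^{-s}(\frac12-f)$. Summing over the blocks gives $f\geq c'>0$, with $c'$
independent of $x\in\Omega_0$. So the conditional probability of a repetition
given $X_0,\dots,X_n$ is always at least $c'$. By L\'evy's zero-one law, a
repetition occurs almost surely.

(2) We first show that
\[u_k=\sup_{x\in\Omega}\sum_{m\geq0}\PP_x(X_{m+k}=X_m)\]
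is summable. Put $\eta_j=\|k\theta_j\|$, numbered so that $\eta_1=\|k\theta\|$. If
$X_k=X_0=y$, then $S_k=(U^{-k}-I)z(y)$. A weighted geometric mean of the bounds
(1) and (2) of Lemma~\ref{lem:walk} gives, for each small $\delta>0$,
\[p_k(y,y)\leq Ck^{-r+\delta}
\exp\Bigl(-\frac ck\sum_j\eta_j^2|z_j(y)|^2\Bigr).\]
Put $y=X_m$, and sum Lemma~\ref{lem:walk}(1) over unit cubes in one or two
coordinates. This yields
\[\PP_x(X_{m+k}=X_m)\leq Ck^{-r+\delta}
\min\Bigl(1,\ \frac k{m\eta_1^2},\ \frac{k^2}{m^2\eta_1^2\eta_2^2}\Bigr).\]
The sum of the minimum over $m$ is at most
$Ck\eta_1^{-2}(1+\log(\eta_1/\eta_2))$. Baker's theorem
\cite[Theorem~3.1]{Bak} gives $\eta_2\geq ck^{-C}$. Hence
\begin{equation}\label{eq:uk}
u_k\leq Ck^{1-r+2\delta}\|k\theta\|^{-2}.
\end{equation}
Choose $w$ with $\max(\frac12,\omega(\beta))<w<(r-1)/2$, so that
$\|k\theta\|\geq ck^{-w}$ for all $k\geq1$. Distinct integers $k\geq0$ with
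$\|k\theta\|\leq\eta$ then differ by at least $c\eta^{-1/w}$. So the $l$th smallest
of the numbers $\|k\theta\|$, $1\leq k\leq K$, is at least $c(l/K)^w$. It follows
that $\sum_{k\leq K}\|k\theta\|^{-2}\leq CK^{2w}$. Take $2\delta<r-1-2w$ and sum
\eqref{eq:uk} over dyadic ranges. We obtain $\sum u_k<\infty$.

Given $\eps$, choose $K$ with $\sum_{k>K}u_k<\eps/2$. There are finitely many
digits, so the set $F$ of points $y$ with $p_k(y,y)>0$ for some $1\leq k\leq K$ is
finite. Choose $L$ with $|F|\sum_{n>L}\sup p_n<\eps/2$. Only finitely many $x$ can
reach $F$ within $L$ steps. For every other $x$, the probability \eqref{eq:rep}
is less than $\eps$. Finally, choose distinct rationals $x_i\in V$ with
$\PP(x_i\in\Per(T))\leq2^{-i}$, and apply the Borel--Cantelli lemma.
\end{proof}

The two Diophantine proofs do not use the chain, and we reassign letters freely.
We first set up a zero estimate.

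Put $n=r+1$ and $\beta_0=\beta$. The multiplicative group $\Gamma$ generated by
$\beta_0,\dots,\beta_r$ is free of rank $n$. Let $G=(\C^*)^n\times\C^m$, of
dimension $N=n+m$, with coordinates $Y_0,\dots,Y_r,X_1,\dots,X_m$. For
$\gamma\in\Gamma$ put $e_\gamma=(\gamma,1,\dots,1;0,\dots,0)$. Given
$\rho_1,\dots,\rho_m\in\Q^r$, put $\ell_i(z)=z_0-\sum_{l=1}^r\rho_{il}z_l$. We
define local coordinates $(z,u)$ at $e_\gamma$ by
\begin{equation}\label{eq:coord}
(Y;X)=\bigl(\gamma e^{z_0},e^{z_1},\dots,e^{z_r};\
\ell_1(z)+u_1,\dots,\ell_m(z)+u_m\bigr).
\end{equation}
The forms $dz_l=dY_l/Y_l$ and $du_i=dX_i-\ell_i(dz)$ are algebraic on $G$ and do
not depend on $\gamma$. The same holds for the dual commuting vector fields
$\partial/\partial z_l$ and $\partial/\partial u_i$.

Let $a,b,w_1,\dots,w_m$ be positive integers. The \emph{degree} of
$P\in\C[Y,X]$ is computed with weight $a$ for $Y_l$ and $w_i$ for $X_i$. The
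\emph{order} of $P$ at $e_\gamma$ is computed with weight $b$ for $z_l$ and $w_i$
for $u_i$. Derivatives $\partial_z^k\partial_u^\alpha$ are weighted like the
monomials $z^ku^\alpha$. They do not increase the degree.

\begin{lemma}\label{lem:zero}
Fix $m,a,b$ and $0<\kappa<\kappa'\leq1$ with
$b/a\leq\delta:=(\kappa'-\kappa)/N$. There is $C_0$ with the following property.
Suppose that $|\rho_i-\theta|\leq1/C_0$, $w_1>C_0$ and $w_{i+1}>C_0w_i$ for all
$i$. Let $\Sigma\subset\Gamma$ be finite and $H>0$. If some $P\neq0$ of degree at
most $H$ has order at least $\kappa'H$ at every $e_\gamma$, $\gamma\in\Sigma$,
then
\[|\Sigma|\,(a/b)^n\kappa^N\leq1.\]
\end{lemma}
\begin{proof}
For an irreducible curve $\mathcal C\subset G$ put
\begin{align*}
\deg\mathcal C&=\sum_x\max_{l,i}\bigl(0,\,-\ord_x(Y_l)/a,\,-\ord_x(X_i)/w_i\bigr),\\
\mult\mathcal C&=\sum_x{}'\min_{l,i}\bigl(\ord_x(z_l)/b,\ \ord_x(u_i)/w_i\bigr).
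\end{align*}
The first sum runs over the smooth projective model of $\mathcal C$. The second
runs over its points above the $e_\gamma$, $\gamma\in\Sigma$. We shall prove that
\begin{equation}\label{eq:curve}
\kappa\mult\mathcal C\leq\deg\mathcal C\quad\text{for every }\mathcal C.
\end{equation}

\emph{Step 1: \eqref{eq:curve} implies the lemma.} Let $M$ be a common multiple
of all the weights. The map $(Y_l^{M/a},X_i^{M/w_i})$ extends to a finite morphism
to $\mathbb P^N$ from the weighted projective space
$\mathbb P(1,a,\dots,a,w_1,\dots,w_m)\supset G$. Let $L$ be the pull-back of the
hyperplane class. Blow up the ideal of finite colength that is generated at each
$e_\gamma$, $\gamma\in\Sigma$, by the $z_l^{M/b}$ and $u_i^{M/w_i}$. Let $E$ be the
exceptional divisor. The strict transform of $\mathcal C$ has intersection
numbers $M\deg\mathcal C$ with $L$ and $M\mult\mathcal C$ with $E$. Curves outside
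$G$ do not meet $E$, and $-E$ is positive on curves in $E$. So $L-\kappa E$ is nef
by \eqref{eq:curve}. A nef class has non-negative top self-intersection, and
$-(-E)^N$ is the multiplicity of the ideal
\cite[Theorem~1.4.9 and Section~1.6]{Laz}. Thus
\[0\leq(L-\kappa E)^N=\frac{M^N}{a^n\prod w_i}
-\kappa^N|\Sigma|\frac{M^N}{b^n\prod w_i}.\]

\emph{Step 2: a subvariety of high multiplicity.} Suppose that $\mathcal C$
violates \eqref{eq:curve}. A derivative of $P$ of weight at most $N\delta H$ has
order at least $\kappa H$ at each $e_\gamma$. It vanishes on $\mathcal C$, since it
would otherwise have more zeros than poles there. Let $I_j$ be the ideal
generated by the derivatives of $P$ of weight at most $j\delta H$, and let
$V_j\subset G$ be its zero set. Then
$G\neq V_0\supset\dots\supset V_N\supset\mathcal C$. Comparing dimensions, we find
an irreducible $Z\supset\mathcal C$ that is a component of both $V_j$ and
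$V_{j+1}$ for some $j$. Let $k$ be its codimension, and let $\lambda$ be the length
of $\mathcal O_{G,Z}/I_j$.

Let $\mathcal A$ be a set of $k$ coordinates such that the remaining ones are
algebraically independent on $Z$. Let $\mathcal B$ be a set of $k$ of our vector
fields that is generically transversal to $Z$. Write $\Pi_{\mathcal A}$ and
$\Pi_{\mathcal B}$ for the products of their weights. We claim that
\begin{equation}\label{eq:bezout}
\frac{(\delta H)^k}{k!\,\Pi_{\mathcal B}}\leq\lambda\leq\frac{H^k}{\Pi_{\mathcal A}}.
\end{equation}
Over the field generated by the coordinates outside $\mathcal A$, the variety $Z$
becomes an isolated zero of $I_j$ in affine $k$-space. Substitute $x^w$ for each
coordinate $x\in\mathcal A$ of weight $w$. This map is flat of degree
$\Pi_{\mathcal A}$, and the generators acquire ordinary degree at most $H$.
B\'ezout's theorem for $k$ general combinations of them gives the upper bound.

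For the lower bound, write $\mathcal B=\{\partial_1,\dots,\partial_k\}$. Choose
$f_1,\dots,f_k$ in the maximal ideal $\mathfrak m$ of $\mathcal O_{G,Z}$ so that
$(\partial_if_l)$ is the identity matrix modulo $\mathfrak m$. List the
$\alpha\in\N^k$ of weight at most $\delta H$ by increasing $|\alpha|$. Imposing the
conditions $\partial^\alpha f\in\mathfrak m$ one at a time gives a decreasing chain
of ideals. They all contain $I_j$, because $Z\subset V_{j+1}$. Each step is strict,
as the monomial $f_1^{\alpha_1}\cdots f_k^{\alpha_k}$ shows. The number of these
$\alpha$ is at least the volume of the corresponding simplex. This proves
\eqref{eq:bezout}.

\emph{Step 3: a character is constant on $Z$.} Select a basis of the generic
cotangent space of $Z$ greedily from the list $dz_0,\dots,dz_r,du_1,\dots,du_m$.
The corresponding $dY_l,dX_i$ also form a basis. So the coordinates not selected
form an admissible set $\mathcal A$.

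Suppose that every $du_i$ is selected. Then $Z$ contains a fibre
$\{y\}\times\C^m$. Let $P_0(Y)\neq0$ be the coefficient in $P$ of a monomial of
highest ordinary degree in $X$. The field $\partial/\partial z_l$ acts on this
coefficient as $Y_l\partial/\partial Y_l$, and $P_0$ has ordinary degree at most
$H/a$. So some $z$-derivative of $P$ of weight at most $bH/a\leq\delta H$ does not
vanish on the fibre. This contradicts $Z\subset V_1$.

Hence some $du_i$ is not selected. Suppose that $du_i\neq0$ on $Z$. Then it can be
exchanged for an earlier member of the basis. Take for $\mathcal B$ the fields
dual to the forms outside the new basis. Since $a\geq b$, \eqref{eq:bezout} gives
$w_i\leq N!\,\delta^{-N}\max(b,w_1,\dots,w_{i-1})$, which is false for large $C_0$.
Therefore $du_i=0$ on $Z$. Let $q$ be a common denominator of $\rho_i$, and put
$\chi=Y_0^q\prod_{l\geq1}Y_l^{-q\rho_{il}}$. Then $q\,dX_i=d\chi/\chi$ on $Z$. The
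logarithm is not an algebraic function, so $\chi$ is constant on $Z$, and hence on
$\mathcal C$.

\emph{Step 4: the contradiction.} Since $\chi(e_\gamma)=\gamma^q$, the curve
contains only one of the points $e_\gamma$. If all the $Y_l$ are constant on
$\mathcal C$, then $u=X$ on $\mathcal C$. Counting the zeros and poles of a
non-constant $X_j$ then gives $\mult\mathcal C\leq\deg\mathcal C$.

Suppose that some $Y_l$ is not constant. By Kronecker's theorem there are $n$
linearly independent vectors $h\in\Z^n$ with
$\sum_{l\geq1}|h_l+h_0\theta_l|<b/a$. We fix them before choosing $C_0$, so that
the same inequalities hold with $\rho_i$ in place of $\theta$. One of the monomials
$Y^h$ is not constant on $\mathcal C$. As $\chi$ is constant,
\[\operatorname{div}Y^h=\sum_{l\geq1}(h_l+h_0\rho_{il})\operatorname{div}Y_l .\]
Each $Y_l$ has at most $a\deg\mathcal C$ poles and as many zeros. So $Y^h$ has at
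most $b\deg\mathcal C$ poles, while $Y^h-\gamma^{h_0}$ has at least
$b\mult\mathcal C$ zeros. Again $\mult\mathcal C\leq\deg\mathcal C$. In both cases
$\mathcal C$ satisfies \eqref{eq:curve}, contrary to its choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roth}]
Suppose that $\omega(\beta)>1+2/r$. Then there is $\nu>2n/r$ such that, for
infinitely many $q$, some $\rho\in q^{-1}\Z^r$ satisfies
$\max_l|\rho_l-\theta_l|\leq q^{-\nu}$.

\emph{Parameters.} As $\kappa\to1$, the ratio
$(\kappa^{(n+1)/(2n)}-\kappa)/(1-\kappa)$ tends to $r/(2n)>1/\nu$. So we can fix
$0<\kappa<\kappa'<A<1$ and $0<\eps<\frac15$ with
\begin{equation}\label{eq:par}
A<\kappa^{(n+1)/(2n)},\qquad
(1-\eps)\bigl(\nu(A-\kappa')+\kappa'\bigr)>1+6\eps .
\end{equation}
Fix integers $b\geq2/\eps$ and $B\geq(\log\beta+21n)/\eps$, and a number $\xi$ with
$\kappa^{-1/(2n)}<\xi<A^{-1/(n+1)}$. Put
\[S=\lceil\xi^m\rceil,\qquad a=BS,\qquad R=7nS,\qquad
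\Sigma=\{\beta_0^{s_0}\cdots\beta_r^{s_r}:\ |s_l|\leq S\}.\]
Galois automorphisms permute the pairs $\{\beta_l^{\pm1}\}$, so $\Sigma$ is a
Galois-stable set of units. Fix $m$ so large that $b/a\leq(\kappa'-\kappa)/N$ and
\begin{equation}\label{eq:m}
|\Sigma|(a/b)^n\kappa^N>1,\qquad (2S+1)(4a)^n\binom NnA^m<\frac\eps{10}.
\end{equation}
Next choose approximations $\rho_1,\dots,\rho_m$ as above, with denominators $q_i$.
Put
\[w_i=\lceil\log q_i\rceil,\qquad T_i=\lfloor w_i/b\rfloor,\qquad
Q_i=q_i\lcm(1,\dots,T_i).\]
We take the $q_i$ so large, and so far apart, that Lemma~\ref{lem:zero} applies and
\[e^{(1-\eps)w_i}\leq Q_i\leq e^{(1+\eps)w_i},\qquad
rq_i^{-\nu}\leq e^{-(1-\eps)\nu w_i},\qquad 3nR+1\leq e^{\eps w_1}.\]
Finally let $H$ be large.

\emph{The auxiliary polynomial.} Consider
\[P=\sum_{a|h|+w\cdot\mu\leq H}c_{h,\mu}\,Y^h\prod_i(Q_iX_i)^{\mu_i},\qquad
c_{h,\mu}\in\Z,\quad|c_{h,\mu}|\leq e^{\eps H},\]
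where $h\in\N^n$ and $\mu\in\N^m$. Put $\ell(z)=z_0-\sum_{l\geq1}\theta_lz_l$. For
integers $|s|\leq S$ write
\[F_s(z,u)=P\bigl(\beta^se^{z_0},e^{z_1},\dots,e^{z_r};\
\ell(z)+u_1,\dots,\ell(z)+u_m\bigr)=\sum_\mu F_{s,\mu}(z)u^\mu .\]
Our choices give $|F_s|\leq e^{(1+5\eps)H}\leq e^{2H}$ for $|z_l|\leq3R$ and
$|u_i|\leq1$. The same bound holds for the $F_{s,\mu}$, and for the coefficient
$f_{s,\mu,k}$ of $(z/3R)^k$ in $F_{s,\mu}$.

The $f_{s,\mu,k}$ with $|s|\leq S$, $w\cdot\mu\leq AH$ and $|k|\leq4H$ are linear
forms in the $c_{h,\mu}$. Let $J$ be their number and $J'$ the number of unknowns.
As $H\to\infty$, the ratio $J/J'$ tends to the left side of the second inequality
in \eqref{eq:m}. Hence $e^{\eps HJ'}>(4e^{4H})^{2J}$. By the box principle there is
$P\neq0$ for which all $J$ forms are at most $e^{-2H}$ in modulus. Summing the
Taylor series gives
\begin{equation}\label{eq:small}
|F_{s,\mu}(z)|\leq e^{-H}\qquad\text{for }|z_l|\leq R,\ \ w\cdot\mu\leq AH.
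\end{equation}

\emph{Small coefficients.} Let $\gamma=\prod\beta_l^{s_l}\in\Sigma$, and put
$\zeta=2\pi\mathrm i\,(\sum_{l\geq1}s_l\theta_l,s_1,\dots,s_r)$. Then
$\ell(\zeta)=0$ and $|\zeta_l|\leq R-1$. In the coordinates \eqref{eq:coord},
\[P=F_{s_0}\bigl(\zeta+z,\,u+\Delta(z)\bigr),\qquad\Delta_i=\ell_i-\ell .\]
The coefficient of $u^\alpha$ is
$\sum_{\mu\geq\alpha}\binom\mu\alpha F_{s_0,\mu}(\zeta+z)\Delta(z)^{\mu-\alpha}$.
For $|z_l|\leq1$ we have $|\Delta_i(z)|\leq e^{-(1-\eps)\nu w_i}$. Let
$w\cdot\alpha\leq\kappa'H$, and let $\Theta_\gamma$ be the coefficient of a
monomial $z^ku^\alpha$. Split the sum at $w\cdot\mu=AH$, and use \eqref{eq:small}
and Cauchy's inequality. We get
\begin{equation}\label{eq:theta}
|\Theta_\gamma|\leq e^{\eps H}\Bigl(e^{-H}
+e^{(1+5\eps)H-(1-\eps)\nu(AH-w\cdot\alpha)}\Bigr)
<e^{(1-\eps)w\cdot\alpha}\leq Q^\alpha .
\end{equation}
The strict inequality follows from \eqref{eq:par} and $\nu>1$.

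\emph{Vanishing.} Suppose that the least order of $P$ at the points $e_\gamma$,
$\gamma\in\Sigma$, is less than $\kappa'H$. Choose $z^ku^\alpha$ of exactly this
weight such that $\Theta_\gamma\neq0$ for some $\gamma$. Let $\Lambda_i(t)$ be the
Taylor polynomial of degree $T_i$ of $(\log(1+t_l))_l$. Introduce coordinates
$(t,\tilde u)$ by
\[Y=\bigl(\gamma(1+t_0),1+t_1,\dots,1+t_r\bigr),\qquad
X_i=\ell_i(\Lambda_i(t))+\tilde u_i .\]
Since $b(T_i+1)>w_i$, we have $z_l=t_l$ and $u_i=\tilde u_i$ up to terms of higher
weight. So for every $\gamma\in\Sigma$ the number $\Theta_\gamma$ is also the
coefficient of $t^k\tilde u^\alpha$. The polynomial $Q_i\ell_i(\Lambda_i(t))$ has
integer coefficients. Hence $\Theta_\gamma=Q^\alpha g(\gamma)$, where
$g\in\Z[Y_0]$ does not depend on $\gamma$.

By \eqref{eq:theta} and the Galois stability of $\Sigma$, all conjugates of the
algebraic integer $g(\gamma)$ have modulus less than $1$. So $g(\gamma)=0$ for every
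$\gamma\in\Sigma$, a contradiction. Thus $P$ has order at least $\kappa'H$ at all
these points. Lemma~\ref{lem:zero} now contradicts the first inequality in
\eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
For large $|\tau|$ the polynomial $y^{r+1}-\prod_{j=1}^r(\tau y-j)$ has $r$ roots
$y_j=j/\tau+\dots\in\Q[[\tau^{-1}]]$, and one root $y_0\sim\tau^r$. At a large
integer $\tau=t$ it is irreducible. Indeed, a non-constant monic factor not
vanishing at $y_0$ would have a non-zero constant term of modulus less than $1$. So
$\beta+\beta^{-1}=y_0(t)$ defines a Salem number of degree $2r+2$. Put
$\lambda_j=\arcsin(y_j/2)$, with the principal branch for $j\geq1$ and any branch
for $j=0$. Then
\begin{equation}\label{eq:angle}
4\theta_j=1-2\lambda_j(t)/\pi\qquad(1\leq j\leq r).
\end{equation}
Fix $0<\eps<\frac12$. Below, the constants $C$ depend only on $r$ and $\eps$.

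\emph{A derivation.} Put $g_j=(1,y_j,\dots,y_j^r)^{\mathsf T}/(2\cos\lambda_j)$ for
$0\leq j\leq r$. These vectors form an invertible matrix. By implicit
differentiation, $g_j'=Ag_j$ and $\lambda_j'=h\cdot g_j$, with a matrix $A$ and a
vector $h$ over $\Q(\tau)$ that do not depend on $j$. Introduce variables
$x=(x_0,\dots,x_r)$, and put
\[\ell_j=\lambda_j+x\cdot g_j,\qquad
\mathcal D=e(\tau)\bigl(\partial_\tau-(h+A^{\mathsf T}x)\cdot\nabla_x\bigr).\]
Here $e\in\Z[\tau]\setminus\{0\}$ is chosen so that $\mathcal D$ preserves
$\Z[\tau,x]$. Then $\mathcal D\ell_j=0$. Let $x(\tau)$ solve
$x'=-h-A^{\mathsf T}x$ with $x(t)=0$. Its Taylor coefficients at $t$ are rational,
and
\begin{equation}\label{eq:leaf}
\lambda_j(\tau)+x(\tau)\cdot g_j(\tau)=\lambda_j(t)\qquad(0\leq j\leq r).
\end{equation}

Suppose that a rational combination of $\lambda_0,\dots,\lambda_r$ is constant.
Letting $\tau\to\infty$ shows that it omits $\lambda_0$ and equals $0$. It is then
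trivial, by \eqref{eq:angle} and the independence of $1,\theta_1,\dots,\theta_r$.
For $r+1$ functions with this property, Ax's theorem \cite{Ax} states that the
$\lambda_j$ and $\exp(\mathrm i\lambda_j)$ generate a field of transcendence degree
at least $r+2$ over $\C$. The exponentials are algebraic functions of $\tau$. So
the $\lambda_j$ are algebraically independent over $\C(\tau)$. By \eqref{eq:leaf},
so are the components of $x(\tau)$.

\emph{Approximants.} Fix $D$ with
$(r-\eps)\binom{D+r+2}{r+1}<r\binom{D+r+1}{r+1}$. Let $N\geq\log t$ be a large
integer, and put $M=\lfloor(r-1-\eps)N\rfloor$. By Eisenstein's theorem, the first
$N+M$ coefficients of $\ell_1,\dots,\ell_r$ at infinity have size and common
denominator at most $C^N$. Siegel's lemma gives $P_1,\dots,P_r\in\Z[\tau,x]$, not all
zero, with $\deg_\tau P_j\leq N$, $\deg_xP_j\leq D$ and coefficients at most $C^N$,
such that
\[R=\sum_{j=1}^rP_j\ell_j\in\Q[x]((\tau^{-1}))
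\quad\text{satisfies}\quad\deg_\tau R\leq-M .\]

We show that the $P_j$ are linearly independent over $\Q$. Let
$P_1^*,\dots,P_s^*$ be a basis of their span. Then $R=\sum P_i^*\ell_i^*$, where
the $\ell_i^*$ are non-zero rational combinations of the $\ell_j$. The determinant
$W=\det(\mathcal D^aP_i^*)_{0\leq a<s,\,i\leq s}$ is not zero. Indeed, along
$x(\tau)$ it is a power of $e(\tau)$ times the Wronskian of linearly independent
functions. Cramer's rule for the equations
$\mathcal D^aR=\sum(\mathcal D^aP_i^*)\ell_i^*$ gives
\[\deg_\tau(W\ell_1^*)\leq-M+(s-1)N+C .\]
The left side is at least $-C$, because $\ell_1^*$ lies in a fixed
finite-dimensional space. Hence $s=r$.

\emph{A zero estimate.} Let $p\in\Z^r\setminus\{0\}$. By the above,
$f(\tau)=\sum p_jP_j(\tau,x(\tau))$ is not identically zero. Let $k$ be its order
of vanishing at $t$. We claim that
\begin{equation}\label{eq:k}
t^k\leq C^N .
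\end{equation}
Regard $P=(P_1,\dots,P_r)$ as the row vector over $\Z[\tau]$ of its coefficients
with respect to $x$. Then $\mathcal DP=eP'+PB$ for a fixed matrix $B$ over
$\Z[\tau]$. Moreover $f=PY$, where the column $Y=(p_jx(\tau)^\alpha)_{j,|\alpha|\leq D}$
solves $eY'=BY$.

Let $\rho$ be least such that $P,\mathcal DP,\dots,\mathcal D^\rho P$ are dependent
over $\Q(\tau)$; thus $\rho\leq C$. Let $\mathcal M$ be the matrix with rows
$P,\dots,\mathcal D^{\rho-1}P$. For all solutions $\tilde Y$ of the system, the
functions $P\tilde Y$ satisfy one linear differential equation of order $\rho$. So
there is a fundamental matrix $\Phi$ with first column $Y$ such that
$\mathcal M\Phi=(\mathcal W\ \ 0)$ with $\mathcal W$ square. The first column of
$\mathcal W$ consists of the functions $(e\,d/d\tau)^af$, $a<\rho$. Also $\Phi$ is
holomorphic and invertible at $t$, since $e(t)\neq0$. Therefore every maximal minor
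of $\mathcal M$ vanishes at $t$ to order at least $k-\rho$. One of these minors is a
non-zero polynomial in $\Z[\tau]$ with coefficients at most $C^N$. If $k>\rho$, its
lowest non-zero coefficient is divisible by $t^{k-\rho}$. As $N\geq\log t$, this
proves \eqref{eq:k}.

\emph{Linear forms.} Let $b_j\in\Q$ be the $k$th Taylor coefficient of
$P_j(\tau,x(\tau))$ at $t$. Then $b\cdot p\neq0$. By \eqref{eq:leaf},
$b\cdot\lambda(t)=\sum_{j\geq1}b_j\lambda_j(t)$ is the $k$th Taylor coefficient of
$R(\tau,x(\tau))$. By Gr\"onwall's inequality, $|x(\tau)|\leq1$ on a disc
$|\tau-t|\leq t^{-C}$. On this disc $|P_j|\leq C^Nt^N$. Also $|R|\leq C^Nt^{-M}$, by
the maximum principle for $\tau^MR$ near infinity. Cauchy's inequality and
\eqref{eq:k} give
\begin{equation}\label{eq:forms}
|b_j|\leq C^Nt^N,\qquad|b\cdot\lambda(t)|\leq C^Nt^{-M}.
\end{equation}

To bound the denominators we use a uniform version of Eisenstein's theorem. For
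$\phi$ algebraic over $\Q(\tau)$, there is $e_1\in\Z[\tau]\setminus\{0\}$ such that
every $e_1^{i+1}\phi^{(i)}/i!$ is integral over $\Z[\tau]$. By Leibniz's rule it
suffices to check this when $\phi$ is integral, with minimal polynomial
$\Pi(\tau,y)$. For $\delta=\Pi_y(\tau,\phi)$, Hensel's lemma gives
$\phi(\tau+\delta^2v)\in\Z[\tau,\phi][[v]]$, so the square of the norm of $\delta$
serves as $e_1$.

Take one $e_1$ for the $\lambda_j'$ and the entries of the inverse of the matrix
$(g_j)$. By \eqref{eq:leaf}, the integer $e_1(t)^{k+1}\lcm(1,\dots,k)$ clears the
denominators of the Taylor coefficients of $x(\tau)$ up to order $k$. Its $D$th
power clears those of $b$, and is at most $C^N$ in modulus by \eqref{eq:k}. So we
may assume that $b\in\Z^r$ in \eqref{eq:forms}. For $t$ large in terms of $r$ and
$\eps$, we have thus found $b\in\Z^r$ with
\[b\cdot p\neq0,\qquad|b_j|\leq t^{(1+\eps)N},\qquad
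|b\cdot\lambda(t)|\leq t^{-(r-1-2\eps)N}.\]

Fix such a $t$, and let $q$ be a large integer. By \eqref{eq:angle} there is
$p\in\Z^r\setminus\{0\}$ with $|2q\lambda_j(t)/\pi-p_j|\leq4\|q\theta\|$ for all
$j\geq1$. Take the least $N$ with $t^{(r-1-2\eps)N}\geq2q$. Then
\[1\leq|b\cdot p|\leq\tfrac12+4r\|q\theta\|\,t^{(1+\eps)N}.\]
Hence $\omega(\beta)\leq(1+\eps)/(r-1-2\eps)$. Since $\eps$ was arbitrary, the
theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Dirichlet's theorem, $\|k\theta\|\leq k^{-1/r}$ for infinitely many $k$. For
$r\leq2$ this verifies the hypothesis of Theorem~\ref{thm:crit}(1). For $r\geq5$,
Theorem~\ref{thm:roth} gives $\omega(\beta)\leq\frac75<\frac{r-1}2$. For $r=3$ and
$r=4$, Theorem~\ref{thm:family} gives infinitely many $\beta$ with
$\omega(\beta)<1\leq\frac{r-1}2$. In both cases Theorem~\ref{thm:crit}(2) applies.
\end{proof}

\section{Comments}
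We end with what is left open.
\begin{enumerate}
\item The greedy map is not dithered, and our estimates are not uniform in the
parameter $M$ of Section~2. Schmidt's conjecture itself is therefore neither
proved nor disproved here.
\item The Lang--Waldschmidt conjecture predicts that
$\|h\cdot\theta\|\geq c_\eps|h|^{-r-\eps}$ for non-zero $h\in\Z^r$. By transference
this would give $\omega(\beta)=1/r$, and Theorem~\ref{thm:main}(2) would extend to
all Salem numbers of degrees $8$ and $10$. In degree $10$, Theorem~\ref{thm:roth}
gives exactly the critical value $3/2$, so any improvement of it would suffice.
\item Constant variance of the rounding error is essential to our proof of
Lemma~\ref{lem:walk}. Does the same threshold hold when $\beta x$ is rounded up
with a fixed probability, and down otherwise?
\end{enumerate}

\end{document}
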